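# On the tunnelling volume of a flexible vortex line at a rough wall in helium II

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponent for quantum tunnelling of a vortex into flowing helium II is determined by a volume Ω. At a wall, this volume has been calculated for a straight line and for a circular half-ring. We allow the line to take any shape in three dimensions, at low flow velocity and to logarithmic accuracy. The instanton problem then becomes a real least-action problem for the projection of the line along the flow. A sharp isoperimetric inequality gives Ω > 0.93 R₀³ for every small-scale roughness, where R₀ is the radius of the half-ring of zero energy. A ridge across the flow has Ω < 0.97 R₀³, less than half the value of the circular instanton. The smallest exponent that roughness can produce is thereby fixed to about ±2%. At a single asperity, no deformation gains as much as 13% on the circular instanton.

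*Keywords:* Quantum tunnelling, Vortex lines, Rough walls, Isoperimetric inequality

## 1 Preface

A superfluid at zero temperature, moving with velocity $u$ along a wall, can create a vortex only where the wall is rough. In the hydrodynamic theory [1,2] the rate is proportional to $\exp(-S_e/\hbar)$, with

$$S_e/h=\rho_0\,\Omega . \tag{1}$$

Here $\rho_0$ is the number density and Ω is the volume enclosed by the path of the line in complex co-ordinates. Its scale is set by

$$R_0=\frac{\kappa}{2\pi u}\ln\frac{R_0}{\xi},$$

where $\kappa=h/m$ is the circulation quantum and ξ the core size.

Fischer [2] formulated (1) for a general line and asked how Ω depends on the shape of the boundary. The three-dimensional problem appeared too difficult, so he evaluated Ω for a point vortex near a half-ellipse. This corresponds to a straight line parallel to a ridge. Waves on the line were expected to contribute little.

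We treat the three-dimensional problem with deformations of any amplitude. Let $\Omega_V=\frac{2\pi}{3}R_0^3$ be the volume of the circular half-ring instanton. Our results are

$$\text{any roughness:}\qquad \Omega\ \ge\ \frac{\pi\mu}{16}R_0^3\ >\ 0.93\,R_0^3, \tag{I}$$

$$\text{ridge across the flow:}\qquad \Omega\ <\ 0.97\,R_0^3\ <\ 0.47\,\Omega_V, \tag{II}$$

$$\text{single asperity:}\qquad 0.87\,\Omega_V\ <\ \Omega\ \le\ \Omega_V . \tag{III}$$

The constant $\mu\simeq4.762$ is given by elliptic integrals.

Section 2 describes earlier calculations. Section 3 derives a variational formula for Ω within the usual semiclassical approximation. In section 4 we prove (I)–(III) from that formula with no further approximation. Section 5 discusses what could be observed.

## 2 Earlier approaches

Volovik [1] considered a circular half-ring centred on a hemispherical bump, and found that at low velocity the volume is independent of the bump. The value usually quoted, $\frac{4\pi}{3}R_0^3$ [3,4], is the one obtained for a complete ring. We compare throughout with half of it, $\Omega_V$, which is rederived in section 3.3.

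Sonin [5] estimated the rate from an overlap of many-body wave functions, with a deformed velocity field in the intermediate state. His volume contains an additional factor $1/\ln(R_0/\xi)$, as discussed in [3].

For a straight line the hydrodynamic theory gives an area $Y_0^2$ per unit length, where $Y_0=R_0/2$ to logarithmic accuracy [6]. Fischer [2,4] obtained $\beta Y_0^2$ for a slender ellipse, with $\beta\ll1$, and proposed a similar reduction in three dimensions [4]. In either form, the action of a straight line is proportional to the length of the ridge.

The closest work on extended defects is that of Sonin and Horovitz [7,8]. They considered arc-shaped loops leaving twin boundaries and columnar defects in superconductors. The elimination of one co-ordinate of a massless vortex in favour of an effective Lagrangian for the other is familiar from Hall tunnelling [9,10]. We carry it out for finite slopes of the line.

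We know of no earlier bound on Ω that holds for all shapes of the line at a wall. Our lower bounds use the idea behind Agmon's estimates [11]: any imaginary momentum that is a gradient, and keeps the energy non-negative, bounds the action from below. The main task is to find such a momentum on the space of curves.

## 3 Tunnelling of a flexible line as a geometric problem

### 3.1 The action

The fluid occupies $y>0$ and flows along $z$. We make three assumptions.

1. The vortex is massless and moves without dissipation. Its initial energy is negligible compared with the barrier.
2. The logarithm $\ln(R_0/\xi)$ is large. The self energy is then a line tension $\varepsilon=(m\rho_0\kappa^2/4\pi)\ln(R_0/\xi)$, which is the local induction approximation.
3. The height of the asperities, and their width along the flow, are much smaller than $R_0$.

Let Γ be the projection of the vortex on the $x$–$y$ plane. It may consist of several closed loops and arcs ending on the wall, and it may cross itself. Close the arcs along the wall, and let $\chi(x,y)$ be the winding number of Γ. We write $s$ for arc length on Γ, $L$ for its length, $v$ for its normal velocity, and $A=\iint\chi\,dx\,dy$ for its signed area. The line is specified by Γ and a function $z(s)$.

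The Magnus term makes $z(s)$ conjugate to the normal displacement of Γ [2,12]. The flow contributes the energy $-h\rho_0uA$. We measure lengths in units of

$$R_c=\frac{\varepsilon}{h\rho_0u}=\frac{R_0}{2},$$

imaginary time τ in units of $R_c/u$, and action in units of $h\rho_0R_c^3$. The Euclidean action is then

$$\int d\tau\left[\int_\Gamma\left(-izv+\sqrt{1+z_s^2}\right)ds-A\right]. \tag{2}$$

### 3.2 Elimination of the co-ordinate along the flow

Fix the history of Γ and shift the integration over $z$ to $z=\zeta+iK$, with ζ and $K$ real. For $|K_s|\le1$, the inequality $\mathrm{Re}\sqrt w\ge\sqrt{\mathrm{Re}\,w}$ gives

$$\mathrm{Re}\sqrt{1+(\zeta_s+iK_s)^2}\ \ge\ \sqrt{1-K_s^2},$$

with equality at $\zeta=0$. Every allowed $K$ therefore bounds the real part of (2) from below. The best choice of $K$ passes through the saddle point.

The roughness limits the shift. Let $D$ be the projection of the asperities on the $x$-axis, and let $d(x,y)$ be the distance from $D$. The interaction with an asperity at $(x_0,0,z_0)$ is singular where the squared distance

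$$(x-x_0)^2+y^2+(z-z_0)^2$$

vanishes. The real part of this quantity is at least $d^2-K^2$. By assumption 3, the interaction is negligible until $|K|$ approaches $d$, where the singularity stops the contour. This is the mechanism by which the defect acts in [1,6]. We obtain the real Lagrangian

$$\mathcal L=\sup_{|K_s|\le1,\ |K|\le d}\ \int_\Gamma\left(Kv+\sqrt{1-K_s^2}\right)ds\ -\ A . \tag{3}$$

It gives the exponent when the asperities lie in one plane $z=\text{const}$. For any other arrangement it gives a lower bound on the exponent. Where $|K|<d$, the maximum in (3) satisfies $v=-\partial_s\big(K_s/\sqrt{1-K_s^2}\big)$, which is the local induction law in imaginary time.

A ridge across the flow has $d=y$. In particular $K=0$ at the feet of the vortex, which slide along the ridge. This boundary condition can be checked directly for the ridge of [2], $y^2/b^2+z^2/a^2=1$ with $a<b$. A line of slope $dK/dy=k$ meets this surface at right angles at

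$$y=b\,(1-k^2a^2/b^2)^{-1/2},\qquad K=ka^2y/b^2 .$$

These lengths remain of the order of the ridge size for all $|k|\le1$.

### 3.3 The tunnelling volume

A *history* is a piecewise smooth family of curves Γ that starts from a point. Finitely many reconnections, and births or deaths of loops at a point, are allowed. The history has $L>A$ until it ends at the first time when $L=A>0$. There the vortex has zero energy on the far side of the barrier. The bounce traverses the history twice, so

$$\Omega=2\inf_{\text{histories}}\int\mathcal L\,d\tau . \tag{4}$$

The choice $K=0$ in (3) shows that $\mathcal L\ge L-A\ge0$ throughout.

As a check, take a semicircle of growing radius $R$, centred on a single asperity. The supremum in (3) is attained at $K=R$, and

$$\mathcal L=\pi R^2\dot R+\pi R-\tfrac12\pi R^2 .$$

The history ends at $R=2$. For rapid growth only the first term contributes, and it gives $16\pi/3$ in (4). This is $\Omega_V$, and it proves the upper bound in (III).

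## 4 Dependence on the geometry of the roughness

### 4.1 An isoperimetric inequality

Define the signed width at height $y$, the signed area above that height, and their moment:

$$w(y)=\int\chi\,dx,\qquad F(y)=\int_y^\infty w\,dy',\qquad M=\int_0^\infty|F|\,dy .$$

For a simple arc, $M$ is the first moment of the enclosed area about the wall. We shall prove that every Γ with $A>0$ satisfies

$$ML^3\ \ge\ \mu A^3 . \tag{5}$$

Equality holds for the profile of a two-dimensional sessile drop with a right contact angle [13].

*The drop.* For $0<q<1$ and $0\le\theta\le\pi/2$, put

$$\gamma=\sqrt{1-q\cos\theta},\qquad y_*=\frac2q(1-\gamma),\qquad w_*=2\int_0^\theta\frac{\cos\theta'}{\gamma}\,d\theta' .$$

The drop is the symmetric region of width $w_*$ at height $y_*$. Its boundary has inclination θ and curvature γ. Let $f(\theta)$ be its area above the height $y_*(\theta)$, so that $df=w_*\sin\theta\,d\theta/\gamma$. Differentiation with respect to θ verifies the identity

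$$\gamma w_*-2\sin\theta=\tfrac12qf . \tag{6}$$

With $I_n=\int_0^{\pi/2}\cos^n\theta\,d\theta/\gamma$, the length and area of the drop are $L_*=2I_0$ and $A_*=4(I_1-1)/q$. We also have

$$L_*=\int_0^{A_*}\left(\gamma+\frac{2\sin\theta}{w_*}\right)df,\qquad M_*=\int_0^{A_*}\frac{f\,df}{w_*} . \tag{7}$$

Indeed, the two terms of the first integral equal $2\int\cos^2\theta\,d\theta/\gamma$ and $2\int\sin^2\theta\,d\theta/\gamma$. Inserting (6) and using $\gamma=1-qy_*/2$ gives $L_*=2A_*-\frac32qM_*$.

Now choose $q$ so that $L_*=A_*$, that is,

$$2I_1-qI_0=2 . \tag{8}$$

Then

$$\mu:=M_*=\frac{2L_*}{3q}=\frac{4I_0}{3q} . \tag{9}$$

The appendix shows that (8) has a root near $0.952$, and that $\mu>4.75$.

*Comparison with the drop.* Inequality (5) is scale invariant, so we may take $A=A_*$. The function

$$\bar F(y)=\max\Big\{0,\ \min_{y'\le y}F(y')\Big\}$$

is Lipschitz and decreases from $A_*$ to zero. On the set $S$ where $\bar F'<0$, we have $\bar F=F$ and $\bar F'=-w$ almost everywhere. On $S$ we can therefore use $f=\bar F(y)$ as the variable, with $|dy|=df/w$. It covers $(0,A_*)$ once, up to a null set.

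Let $c(y)=\cos\theta$, where θ is the angle of the drop at $f=\bar F(y)$. Then $c$ is absolutely continuous and $c(0)=0$. Its derivative is $\gamma w/w_*$ on $S$ and zero elsewhere. Along Γ,

$$ds\ \ge\ -c\,dx+\sqrt{1-c^2}\,|dy| .$$

By Green's theorem the first term integrates to $\int wc'\,dy$. For the second term, note that a horizontal line on which $w\ne0$ meets Γ at least twice. Hence

$$L\ge\int_0^{A_*}\left(\gamma\frac{w}{w_*}+\frac{2\sin\theta}{w}\right)df,\qquad M\ge\int_0^{A_*}\frac{f\,df}{w} . \tag{10}$$

Write $w=w_*e^{\eta}$ and define

$$\bar\eta=\frac1{M_*}\int_0^{A_*}\frac{f\,\eta}{w_*}\,df .$$

This integral converges, since γ and $\sin\theta/w_*$ are bounded below and (10) makes $e^{\pm\eta}$ integrable. Apply Jensen's inequality to (10) with the weights in (7), and use (6) and (9):

$$\frac{L}{L_*}\ \ge\ \exp\left[\frac1{L_*}\int\Big(\gamma-\frac{2\sin\theta}{w_*}\Big)\eta\,df\right]=e^{\bar\eta/3},\qquad \frac{M}{M_*}\ \ge\ e^{-\bar\eta}.$$

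Thus $ML^3\ge M_*L_*^3=\mu A_*^3$, which is (5).

### 4.2 The lower bound for any roughness

For $0<\lambda\le1$ let

$$L_\lambda=\int_\Gamma\sqrt{dx^2+\lambda^2dy^2}.$$

Compressing Γ by $y\to\lambda y$ gives a curve of length $L_\lambda$, area $\lambda A$ and moment $\lambda^2M$. For this curve (5) reads $ML_\lambda^3\ge\mu\lambda A^3$. Consequently

$$L_\lambda\ge A\qquad\text{for }\lambda=M/\mu\le1 . \tag{11}$$

For $A\le0$ this holds trivially.

Consider any history, and put $\Phi(y)=\int_0^y\operatorname{sgn}F\,dy'$ with $\operatorname{sgn}0=1$. The derivative $\dot F(y)$ is the integral of $v\,ds$ over the part of Γ above height $y$. It vanishes almost everywhere on the set where $F=0$. Therefore, at almost every time,

$$\dot M=\int_\Gamma\Phi\,v\,ds .$$

While $M<\mu$, we use in (3) the function

$$K=k\,\Phi(y),\qquad k=\sqrt{1-M^2/\mu^2}.$$

It is admissible for every $D$, because $|K|\le y\le d$ and $|K_s|=k|y_s|$. By (11),

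$$\mathcal L\ \ge\ k\dot M+L_{M/\mu}-A\ \ge\ \sqrt{1-M^2/\mu^2}\;\dot M . \tag{12}$$

Initially $M=0$. At the end $L=A$, so (5) forces $M\ge\mu$. Integrate (12) up to the first time at which $M=\mu$, and use $\mathcal L\ge0$ afterwards. This gives

$$\Omega\ \ge\ 2\int_0^\mu\sqrt{1-M^2/\mu^2}\,dM=\frac{\pi\mu}{2}. \tag{13}$$

Since $R_c^3=R_0^3/8$ and $\mu>4.75$, we have proved (I).

The bound is independent of the aspect ratio of the asperities, so they cannot supply an arbitrarily small factor β. Nor can deformation of the line supply a factor $1/\ln(R_0/\xi)$. The bound says nothing about the compressible intermediate states of [5], which lie outside the present theory.

### 4.3 The upper bound for a ridge

Suppose that Γ is one arc with both feet on the ridge, and write $v\,ds=dj$. The quantity $j$ measures a current of area along the line, fed through the feet. Since $K=0$ at the feet, $\int Kv\,ds=-\int jK_s\,ds$. Also $-jK_s+\sqrt{1-K_s^2}\le\sqrt{1+j^2}$. Hence

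$$\mathcal L\ \le\ \int_\Gamma\sqrt{1+j^2}\,ds-A . \tag{14}$$

Only the boundary condition at the feet has been used.

We take the half-ellipses $x=X\sin\theta$, $y=Y\cos\theta$, $|\theta|\le\pi/2$, with

$$X^2=\frac{125}{21}\,t^4,\qquad Y^2=\frac{125}{42}\,t,\qquad 0<t\le1 . \tag{15}$$

The dependence of $t$ on τ is fixed below. The loop starts tall and narrow, and widens as its feet separate. Put $p=XY$, so that $A=\pi p/2$. From

$$v\,ds=(\dot XY\sin^2\theta+X\dot Y\cos^2\theta)\,d\theta$$

we find

$$j=\tfrac12\dot p\left(\theta-\tfrac3{10}\sin2\theta\right).$$

Let $\langle\cdot\rangle$ denote the average over θ, and introduce the weight

$$\omega=1+\tfrac7{25}\cos2\theta=\tfrac2{25}\left(16\cos^2\theta+9\sin^2\theta\right),\qquad\langle\omega\rangle=1 .$$

The Cauchy–Schwarz inequality gives

$$\int_\Gamma\sqrt{1+j^2}\,ds\ \le\ \pi\sqrt{G\,(1+J^2)},\qquad J=\tfrac12C\dot p, \tag{16}$$

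where

$$G=\left\langle\frac{X^2\cos^2\theta+Y^2\sin^2\theta}{\omega}\right\rangle=\frac{25}{56}X^2+\frac{25}{42}Y^2,$$

$$C^2=\left\langle\omega\left(\theta-\tfrac3{10}\sin2\theta\right)^2\right\rangle=\frac{\pi^2}{12}-\frac{187}{500}.$$

For the last average we used

$$\langle\theta\sin2\theta\rangle=\tfrac12,\qquad\langle\theta^2\cos2\theta\rangle=-\tfrac12,\qquad\langle\theta\sin2\theta\cos2\theta\rangle=-\tfrac18 .$$

With (15),

$$G-\frac{p^2}4=\frac{3125}{3528}\,t\,\left(2+3t^3-5t^4\right).$$

This is positive for $0<t<1$ and vanishes at $t=1$. Since $L\le\pi\sqrt G$, the history reaches $L=A$ at or before $t=1$.

Choose the speed so that $J^2=4G/p^2-1$. The duration is then finite, and (14) and (16) become

$$\mathcal L\ \le\ \frac{\pi C}{2}\sqrt{G-p^2/4}\;\dot p .$$

Extending the integration to $t=1$ can only increase the bound. We obtain

$$\Omega\ \le\ \pi C\,\frac{15625\sqrt5}{3528}\,I,\qquad I=\int_0^1t^2\sqrt{2+3t^3-5t^4}\,dt . \tag{17}$$

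A second use of Cauchy–Schwarz bounds $I$ in closed form:

$$I^2\le\int_0^1t^2\sqrt{1-t^6}\,dt\int_0^1\frac{t^2(2+3t^3-5t^4)}{\sqrt{1-t^6}}\,dt=\frac{\pi}{72}\left[2\pi+6-5B\!\left(\tfrac76,\tfrac12\right)\right].$$

The Beta function is $B(\frac76,\frac12)=1.82149$, so $I<0.3723$. With $C<0.6697$, equation (17) gives $\Omega<7.76$, which is (II).

The feet never separate by more than $2X(1)<2.5R_0$, so a ridge of this length suffices. Together with (I), this shows that the ridge comes within about 4% of the most effective roughness. For a long ridge the straight-line action grows with the length, whereas (17) does not. Bending of the line therefore controls the exponent.

The ridge may be replaced by a row of asperities of spacing ℓ. Then $|K|\le\ell/2$ at each foot, where $|j|=\dot A/2$. The boundary terms add at most $\ell\dot A/2$ to (14). The final area is less than $1.66R_0^2$, so in physical units

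$$\Omega<0.97\,R_0^3+1.66\,\ell R_0^2 . \tag{18}$$

### 4.4 The lower bound for a single asperity

Use polar co-ordinates $r,\varphi$ about the asperity, so that $d=r$. In this subsection $F(r)$ is the signed area at distances greater than $r$. Put

$$N=\int_0^\infty|F|\,dr,\qquad P_\lambda=\int_\Gamma\sqrt{\lambda^2dr^2+r^2d\varphi^2}.$$

For $A>0$ we need two inequalities:

$$P_0\ \ge\ \frac{4A^2}{3N},\qquad\qquad P_\lambda^2\ \ge\ 2\pi\lambda A\quad(0<\lambda\le1). \tag{19}$$

For the first, let $g=2r^2/R-r^3/R^2$ for $r\le R$, and $g=r$ beyond. Then $0\le g\le r$. The function $Q=g'/r$ is continuous, with $Q(0)=4/R$ and $|Q'|\le3/R^2$. Green's theorem gives

$$P_0\ \ge\ \int_\Gamma g\,d\varphi=Q(0)A+\int_0^\infty Q'F\,dr\ \ge\ \frac{4A}{R}-\frac{3N}{R^2}.$$

The choice $R=3N/2A$ proves the claim.

For the second, reflect Γ in the wall. The metric $\lambda^2dr^2+r^2d\varphi^2$ describes a cone of total angle $2\pi/\lambda\ge2\pi$, which is a limit of simply connected surfaces of non-positive curvature. On such surfaces a simple closed curve of length $P$ encloses an area of at most $P^2/4\pi$ [14]. Splitting a general curve into simple loops gives the same bound for its signed area. Our doubled curve has length $2P_\lambda$ and area $2\lambda A$, which proves the claim.

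Now let $n=3N/8\pi$. While $n\le1$, set $\lambda^2=\frac23n^2$. Minkowski's inequality and the inequality of arithmetic and geometric means give

$$P_\lambda^2\ \ge\ \tfrac23P_n^2+\tfrac13P_0^2\ \ge\ \left(P_n^2P_0\right)^{2/3}\ \ge\ A^2,$$

where the last step is (19).

As in section 4.2, insert $K=\sqrt{1-\lambda^2}\int_0^r\operatorname{sgn}F\,dr'$ into (3). It is admissible because $|K|\le r$, and it yields

$$\mathcal L\ \ge\ \sqrt{1-\tfrac23n^2}\;\dot N .$$

At the end of the history $A^3=L^3\ge P_1^2P_0\ge A^3/n$, so $n$ must have reached 1. Therefore

$$\frac{\Omega}{\Omega_V}\ \ge\ \int_0^1\sqrt{1-\tfrac23n^2}\,dn=\frac1{2\sqrt3}+\frac{\sqrt6}{4}\arcsin\sqrt{\tfrac23}\ >\ 0.873 . \tag{20}$$

This completes (III). In particular $\Omega>1.82\,R_0^3$. By (18), a row with $\ell\le R_0/2$ already has a smaller exponent than an isolated asperity.

## 5 Relation to experiment

A critical velocity is observed when the exponent falls to a value set by the prefactor and the observation time. Neglecting the variation of the logarithm, $\Omega\propto u^{-3}$. At equal exponent, (I)–(III) therefore give

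$$0.76\ <\ \frac{u_{\rm ridge}}{u_{\rm asperity}}\ <\ 0.82 .$$

The orientation of a ridge matters as well. A long straight ridge is invariant under translations along itself, so a Galilean transformation removes the velocity component parallel to it. If its normal in the wall makes an angle α with the flow, only $u\cos\alpha$ remains, and

$$\Omega=(0.95\pm0.02)\,\frac{R_0^3}{\cos^3\alpha}.$$

The ridge has a smaller exponent than an isolated asperity at least up to $\alpha=35^\circ$. This suggests a form of the test proposed in [2]: compare orifices with transverse and longitudinal scratches.

These statements are asymptotic. Observable rates require $\rho_0\Omega\approx4$–$6$ [2], which for a ridge in helium II means $R_0\approx0.6$ nm. The logarithm is then of order one, so the formulae should not be used to predict absolute critical velocities in the existing experiments [15]. We have not calculated the prefactor.

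## 6 Conclusion

At low velocity and to logarithmic accuracy, the smallest tunnelling volume that small-scale roughness can produce lies between $0.93R_0^3$ and $0.97R_0^3$, whatever shape the vortex takes. A ridge across the flow has a volume in this interval. An isolated asperity has a volume nearly twice as large, or more. In three dimensions the leading exponent thus depends on how the roughness extends across the flow.

Two questions remain open. We have not found the exact constant for the ridge. We have also not decided whether the circular instanton is exactly optimal at a single asperity.

## Appendix: The constant μ

The substitution $\theta=\pi-2\psi$ gives

$$I_0=\frac{2}{\sqrt{1+q}}\,\big[\mathsf K-\mathsf F(\pi/4)\big],\qquad I_0-qI_1=2\sqrt{1+q}\,\big[\mathsf E-\mathsf E(\pi/4)\big].$$

These are Legendre's complete and incomplete integrals with squared modulus $2q/(1+q)$. Put $\delta=(1-q)/(1+q)$ and $\Lambda=\ln(4/\sqrt\delta)$. The standard expansions about unit modulus give

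$$\mathsf K-\mathsf F(\pi/4)\simeq\Lambda+\frac\delta4(\Lambda-1)+\frac{9\delta^2}{64}\Big(\Lambda-\frac76\Big)-0.881374+0.13321\,\delta-0.058\,\delta^2,$$

$$\mathsf E-\mathsf E(\pi/4)\simeq1+\frac\delta2\Big(\Lambda-\frac12\Big)+\frac{3\delta^2}{16}\Big(\Lambda-\frac{13}{12}\Big)-0.707107-0.08713\,\delta+0.012\,\delta^2 .$$

The omitted terms are below $10^{-5}$ for the following values of $q$.

| $q$ | $I_0$ | $I_1$ | $2I_1-qI_0-2$ |
|---|---|---|---|
| 0.952 | 3.39953 | 2.61794 | −0.0005 |
| 0.954 | 3.42810 | 2.64516 | +0.0199 |

Equation (8) therefore has a root between these values. Since $I_0$ increases with $q$,

$$\mu>\frac{4\times3.3995}{3\times0.954}>4.75 .$$

Interpolation gives $q\simeq0.95205$ and $\mu\simeq4.762$. As a check, the half-ellipse with $X/Y=1.6$ has $ML^3/A^3=4.763$.
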